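\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Aff}{\mathbf{A}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\mm}{\mathfrak{m}}

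\begin{document}
\title{Hilbert schemes with toric singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all Hilbert schemes of projective space, in characteristic zero, whose irreducible components have toric singularities. The list contains the Hilbert schemes with two Borel-fixed points, and every Hilbert scheme whose Gotzmann partition has exactly one part equal to $1$. For the latter we count the components, of which there are at most four, and decide when the scheme is reduced. It follows that a Hilbert scheme with three Borel-fixed points is reduced with normal, Cohen--Macaulay components, apart from exactly two families of exceptions.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

The Hilbert scheme $\Hilb^P(\PP^n)$ is always connected \cite{H66}, and it is smooth for $n\le 2$ \cite{F}. For larger $n$ its singularities have been determined mostly when there are very few Borel-fixed points. The lexicographic point is smooth \cite{RS}, and Staal \cite{S1} found the Hilbert schemes with no other Borel-fixed point. Ramkumar \cite[Theorem A]{R1} listed those with two Borel-fixed points; see \cite{S2} for positive characteristic. He proved that they are reduced, with at most two components, and that the components are normal and Cohen--Macaulay, their singularities being cones over Segre varieties. Skjelnes and Smith \cite{SS} classified the smooth Hilbert schemes, and \cite{R1} proposes classifying the mildly singular ones.

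Cones over Segre varieties are toric. In this paper we carry out the classification for toric singularities, with no restriction on the number of Borel-fixed points. A variety has \emph{toric singularities} if each of its completed local rings at a closed point is isomorphic to one of a normal toric variety. Such a variety is normal and Cohen--Macaulay, with rational singularities. Irreducible components always carry their reduced structure.

The Hilbert polynomial of a subscheme $X\subsetneq\PP^n$ has a Gotzmann decomposition
\[
P_\lambda=\sum_{i}\binom{t+\lambda_i-i}{\lambda_i-1}
\]
for a unique partition $\lambda$ with parts at most $n$. We write
\[
\lambda=(n^s,\mu,1^c),
\]
where $\mu$ is a possibly empty partition whose parts lie between $2$ and $n-1$. The ground field $\kk$ is algebraically closed of characteristic $0$.

\begin{mainthm}\label{A}
Let $n\ge3$. Every irreducible component of $\Hilb^{P_\lambda}(\PP^n)$ has toric singularities if and only if one of the following holds:
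\begin{enumerate}
\item[(i)] $c\le 1$;
\item[(ii)] $c=2$ and $\mu$ has a single part;
\item[(iii)] $c\in\{2,3\}$ and $\mu=((n-1)^q)$ with $q\ge0$, where for $n=3$ we require $q\le1$ or $q\ge c+2$.
\end{enumerate}
In cases (ii) and (iii) the Hilbert scheme is integral, unless $n=3$ and $q=c+2$, when it has two components.
\end{mainthm}

For $c=0$ the Hilbert scheme is smooth \cite{S1}. The case $c=1$ is by far the largest: $\mu$ is arbitrary and the number of Borel-fixed points is unbounded. To describe it, delete all copies of the largest part of $\mu$ for as long as more than three parts remain. We call the result the \emph{core} of $\mu$. For instance, $(5,4,4,2)$ has core $(4,4,2)$ and $(5,5,4,2)$ has core $(4,2)$.

\begin{mainthm}\label{B}
Let $c=1$ and let $\kappa$ be the core of $\mu$. The components of $\Hilb^{P_\lambda}(\PP^n)$ have toric singularities. There are
\begin{itemize}
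\item two components if $\kappa=(a,2)$, or if $\kappa=(a,a,2)$ with $a\ne3$;
\item three components if $\kappa=(3,3,2)$, or if $\kappa=(a,b,2)$ with $a>b$ and $b\neq3$;
\item four components if $\kappa=(a,3,2)$ with $a>3$.
\end{itemize}
For all other cores the Hilbert scheme is irreducible. It is non-reduced if and only if $\kappa=(a,3,2)$ for some $a\geq3$.
\end{mainthm}

For $n\ge3$, a Hilbert scheme with two Borel-fixed points has $c=1$, or falls under (ii), or has $\lambda=(n^s,1,1,1)$. So the schemes of \cite[Theorem A]{R1} are all covered. We also find exactly where the conclusions of that theorem first fail.

\begin{mainthm}\label{C}
A Hilbert scheme with at most three Borel-fixed points is reduced with normal, Cohen--Macaulay components, with precisely the following exceptions:
\begin{enumerate}
\item[(i)] $\lambda=(n^s,3,3,2,1)$ with $n\ge4$, where it is non-reduced;
\item[(ii)] $\lambda=(3^s,2,2,1,1)$ with $n=3$, where one component is neither normal nor Cohen--Macaulay.
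\end{enumerate}
\end{mainthm}

Several cases outside \cite{R1} were known. Piene and Schlessinger \cite{PS} treat twisted cubics, where $\mu=(2,2,2)$. The component containing a pair of linear spaces is smooth by \cite{CCN,R2}, and the three components for $\mu=(3,3,2)$ in $\PP^4$ appear in \cite{CCN}. Theorem \ref{C}(i) corrects the scheme structure given there; see Remark \ref{ccn}. Chen and Nollet \cite{CN} show that up to three embedded points can be detached from a local complete intersection of codimension two. The scheme $\Hilb^{4t}(\PP^3)$ is described in \cite{VA,GLS}.

For $c=1$ we use linear projection to reduce the problem to two Borel-fixed ideals. At the first, the equations of the Hilbert scheme come from the last two maps of a free resolution. The second defines a cone, and its equations are obtained from those of a hyperplane section by substituting linear forms for the variables.

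We do not classify all Hilbert schemes with normal, Cohen--Macaulay components, a problem which contains the same question for Hilbert schemes of points. Nor do we address reducedness in the two cases $n=3$, $q=c+2$ of Theorem \ref{A}.

\section{Preliminaries}

\subsection{Notation}
Let $S=\kk[x_0,\dots,x_n]$. Local computations take place in the affine space $x_n=1$. We write $I_2(M)$ for the ideal of $2\times2$ minors of a matrix $M$. By \cite[Theorem 1.4]{F}, multiplication of ideals gives an equivariant isomorphism
\begin{equation}\label{fog}
\PP(S_s)\times\Hilb^{P_{(\mu,1^c)}}(\PP^n)\simeq\Hilb^{P_{(n^s,\mu,1^c)}}(\PP^n).
\end{equation}
We therefore assume $s=0$ and put $\HH=\Hilb^{P_\mu+c}(\PP^n)$. The number of parts of $\mu$ is denoted by $r$.

\subsection{Borel-fixed points}\label{borel}
We use the following standard facts. Borel-fixed ideals are the strongly stable monomial ideals. An open $\mathrm{GL}(n+1)$-invariant condition holds on $\HH$, or on an invariant closed subscheme, once it holds at the Borel-fixed points. The reverse lexicographic generic initial ideal of a saturated ideal is Borel-fixed, lies in the closure of its orbit, and has the same Hilbert function and depth \cite{BS}.

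In the minimal resolution $F_\bullet$ of a strongly stable ideal, a generator of degree $d$ with last variable $x_i$ contributes $\binom ij$ copies of $S(-d-j)$ to $F_j$ \cite{EK}. If $H^1(\II_X(t))=0$ for all $t\ge1$, then deformations of $X$ over a noetherian local ring are the same as flat graded deformations of its saturated ideal, by cohomology and base change (compare \cite{PS}). In that case the minimal resolution lifts to every deformation.

\subsection{Lexicographic ideals and residual flags}\label{flags}
Write $\mu=(n_1^{d_1},\dots,n_e^{d_e})$ with $n>n_1>\dots>n_e\ge2$. The scheme $\Hilb^{P_\mu}(\PP^n)$ is smooth, and its only Borel-fixed point is the lexicographic ideal $L(\mu)$ \cite{S1}. By \cite[\S1, \S3]{SS} it parameterizes flags of linear spaces of dimensions $n_i$ together with a hypersurface of degree $d_i$ in each. If $d_e=1$, the smallest linear space is forgotten and only its hyperplane is kept. The corresponding subschemes are called \emph{residual flags}.

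Explicitly, put $k_0=0$, $k_i=n-n_i$ and $m=k_e$. The point $[L(\mu)]$ is the origin of an open affine space over which the universal ideal is
\begin{equation}\label{univ}
(h_0y_0,\,h_1y_1,\dots,h_my_m),\qquad h_j=\prod_{i<e,\ k_i\le j}f_i,\qquad y_m=f_e.
\end{equation}
Here $f_i=x_{k_i}^{d_i}+\cdots$ is a form in $x_{k_i},\dots,x_n$. For $k_{i-1}\le j<k_i$, the form $y_j$ is $x_j$ plus a linear form in $x_{k_i},\dots,x_n$, with $x_m$ omitted if $i=e$ and $d_e=1$. The unspecified coefficients are the coordinates. Since $m\le n-2$, they include the constant term and the coefficient of $x_{n-1}$ in each dehomogenized $y_j$ and $f_i$.

In particular, $L(\mu)$ has one generator with last variable $x_j$ for each $j\le m$, and its last generator has degree $r$. Every residual flag has depth at least $n_e-1\geq 1$ at its closed points.

\subsection{Toric singularities}
By Artin approximation \cite[Corollary 2.6]{Ar}, having toric singularities is an open condition. We rule it out with the following test.

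\begin{lemma}\label{rank}
Let $\mm$ be the maximal ideal of a point on a variety with toric singularities. Then $K=\ker(\Sym^2(\mm/\mm^2)\to\mm^2/\mm^3)$ is spanned by quadrics of rank at most $4$.

In particular, a point is not toric if a basis of $\mm/\mm^2$ splits as $(\xi,\eta)$ so that every element of $K$ is $Q(\xi)+\beta(\xi,\eta)$ with $\beta$ bilinear, some $\beta$ is nonzero, and no $\beta$ has rank $1$ or $2$.
\end{lemma}
\begin{proof}
The completed local ring is the completed algebra of a pointed semigroup. Its Hilbert basis gives a minimal presentation by binomials, whose quadratic parts span $K$ and have rank at most $4$. For the second statement, the rank of $Q+\beta$ is at least twice that of $\beta$.
\end{proof}

\begin{lemma}\label{pencil}
Let $M',M''$ be generic $p\times q$ matrices with $p,q\ge2$. The coefficients of the $2\times2$ minors of $\sigma_1M'+\sigma_2M''$ define a reduced scheme. It is the union of the cones over $\PP^{p-1}\times\PP^{2q-1}$ and $\PP^{2p-1}\times\PP^{q-1}$.
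\end{lemma}
\begin{proof}
Modulo $I_2(M')+I_2(M'')$, write $M'_{ij}=\alpha'_i\beta'_j$ and $M''_{ij}=\alpha''_i\beta''_j$. This identifies the quotient with a ring of torus invariants, and hence a direct summand, of $\kk[\alpha',\alpha'',\beta',\beta'']$. The remaining equations become $(\alpha'_i\alpha''_k-\alpha'_k\alpha''_i)(\beta'_j\beta''_l-\beta'_l\beta''_j)$. They generate the product of two primes in disjoint sets of variables, which equals their intersection. Our ideal is the contraction of this one, so it is radical. Its zeros are the pairs which have rank at most one when placed side by side, or when placed one above the other.
\end{proof}

\section{Classifying Borel-fixed ideals}

In this section $c=1$ and $r\ge1$. Call $[X]\in\HH$ \emph{degenerate} if $X$ lies in a linear space of dimension $\mu_1$. Degenerate points will be handled by induction, so only the others need to be listed.

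If $r\ge2$ and $n=\mu_1+1$, then $x_0$ is the only linear generator of $L(\mu)$. Let $L'$ be the ideal of the remaining generators, and put
\begin{align*}
I(\mu)&=x_0(x_0,\dots,x_{n-1})+L',\\
J(\mu)&=x_0(x_0,\dots,x_{n-2})+x_1(x_1,\dots,x_{n-b})\qquad\text{if }\mu=(a,b,2).
\end{align*}

\begin{proposition}\label{list}
Let $[X]\in\HH$ be Borel-fixed and nondegenerate. Then $r\ge2$, the span of $X$ has dimension $\mu_1+1$, and the ideal of $X$ in its span is $I(\mu)$ or $J(\mu)$.
\end{proposition}
\begin{proof}
Let $I$ be the ideal of $X$, let $L=L(\mu)$, and let bars denote intersection with $R=\kk[x_0,\dots,x_{n-1}]$. The ideals $\bar I$ and $\bar L$ have the same Hilbert polynomial, and $\bar L$ is saturated and lexicographic. The lexicographic ideal with the Hilbert function of $\bar I^{\rm sat}$ has saturation $\bar L$. Hence the Hilbert functions satisfy
\[
h_{R/\bar I}\ge h_{R/\bar I^{\rm sat}}\ge h_{R/\bar L},\qquad \sum_t\big(h_{R/\bar I}(t)-h_{R/\bar L}(t)\big)=1 .
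\]
Now $L$ has $n-\mu_1$ linear generators if $r\ge2$, and one more if $r=1$. So $r\ge2$, the two Hilbert functions differ only in degree $1$, and we may assume that $n=\mu_1+1$ and $I_1=0$.

If $\bar I$ is not saturated, then $\bar I^{\rm sat}S$ is Borel-fixed with Hilbert polynomial $P_\mu$, so it equals $L$. Thus $\bar I$ is obtained from $\bar L$ by deleting $x_0$, and $I=I(\mu)$.

Otherwise $I$ is generated in $T=\kk[x_0,\dots,x_{n-2}]$, and we regard $I$ and $L$ as ideals of $T$. Then $\dim I_2=\dim L_2+1$, and $\dim I_t=\dim L_t$ for $t\ge3$. Since $I$ has codimension two, it lies in $(x_0,x_1)$. So the quadrics of $I$ and $L$ are
\[
x_0(x_0,\dots,x_i)+x_1(x_1,\dots,x_k)\quad\text{and}\quad x_0(x_0,\dots,x_{n-2})+x_1(x_1,\dots,x_j),
\]
with $k\le i\le n-2$, $j\ge 0$ and $k-j-1=n-2-i$. A quadric with last variable $x_l$ accounts for $n-1-l$ cubics. If $L$ has $g$ cubic generators, comparison in degree $3$ gives
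\[
\sum_{l=j+1}^{k}(n-1-l)-\sum_{l=i+1}^{n-2}(n-1-l)\ \le\ g\ \le\ n-2-j .
\]
The term $l=j+1$ equals $n-2-j$. Without it the two sums have equally many terms, and those of the first are strictly larger. Hence $k=j+1$, $i=n-2$ and $g=n-2-j>0$.

It follows that $L$ has a cubic generator with last variable $x_{n-2}$, so $\mu=(a,b,2)$ and $k=n-b$. Thus $J(\mu)\subseteq I$. In $T$, the ideal $J(\mu)$ is obtained from $L$ by deleting $x_0$ and adding $x_1x_k$. It therefore has the Hilbert function of $I$, and equals $I$.
\end{proof}

\section{Adding points to a residual flag}

Let $\NN_c$ be the relative Quot scheme of pairs $(X',\varphi)$, where $X'$ is a residual flag with Hilbert polynomial $P_\mu$ and $\varphi:\II_{X'}\to M$ is a quotient of length $c$. The kernel of $\varphi$ defines a point $[X]\in\HH$. Over an Artinian base, $M$ is recovered as the largest subsheaf of $\OO_X$ with finite support. So the proper map $\NN_c\to\HH$ is a closed immersion.

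Its image contains the closure $\HH_0$ of the open locus of residual flags with $c$ isolated reduced points. This closure is the lexicographic component of $\HH$. Note also that $\NN_c$ is connected, by induction: it is the image of the projectivization of the universal ideal sheaf on $\NN_{c-1}\times\PP^n$.

\begin{lemma}\label{ext}
Let $X_A$ be a deformation of $[X]\in\NN_c$ over an Artinian local ring $A$. It lies in $\NN_c$ if and only if $E=\mathcal{E}xt^n(\OO_{X_A},\OO_{\PP^n_A})$ is flat over $A$.
\end{lemma}
\begin{proof}
If it lies in $\NN_c$, then $E=\mathcal{E}xt^n(M_A,\OO)$, which is flat. Conversely, on an affine neighbourhood of the support of $M$, choose projective resolutions $F$ of $\OO_{X_A}$ and $G$ of $E$, both of length $n$. The identity of $E$ lifts to a map $F^*\to G$. Its dual induces a map from the flat module $\mathcal{E}xt^n(E,\OO)$ to $\OO_{X_A}$. On the closed fibre this is an isomorphism onto $M$, by duality for modules of finite length. So it is injective with flat cokernel.
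\end{proof}

\begin{lemma}\label{all}
We have $\HH=\NN_c$ as schemes if $\mu_r\ge3$. The same holds if $n=3$ and $\mu=(2^q)$ with $q=1$ or $q\ge c+3$.
\end{lemma}
\begin{proof}
As $\HH$ is connected, it suffices to show that $\NN_c$ is open. Let $A\to A_0$ be a surjection of Artinian local rings with kernel $\kk$, and let $X_A$ be a deformation of $X$ such that $X_{A_0}$ lies in $\NN_c$. Let $\Sigma$ be the support of $M$. The connecting map $H^0_\Sigma(\OO_{X_{A_0}})\to H^1_\Sigma(\OO_X)$ factors through a linear map of $\OO_{\PP^n}$-modules
\[
\delta:M\longrightarrow H^1_\Sigma(\OO_X)=H^1_\Sigma(\OO_{X'}).
\]
If $\delta=0$, then $\OO_{X_A}/H^0_\Sigma(\OO_{X_A})$ is an extension of $\OO_{X'_{A_0}}$ by $\OO_{X'}$, and it is flat by the local criterion. Then $X_A$ lies in $\NN_c$. If $\mu_r\ge3$, the target of $\delta$ vanishes by depth.

Now let $X'=V(z,f)$ be a plane curve of degree $q$ in $\PP^3$. We first use the determinant argument of \cite{F}. Let $\pi$ be a general projection to $\PP^2$. Away from $\pi(\Sigma)$ it embeds $X_A$ as a relative Cartier divisor $D$. The determinant of $\pi_*\OO_{X_A}$ extends $\OO(D)$ to $\PP^2_A$, so $D$ is defined by a form of degree $q$. This form restricts to a section on $X_A$ with finite support. Hence $\delta$ kills the class of the equation of $\pi(X')$. For $q=1$, two projections give $\delta=0$.

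In general, the image of $\delta$ is now generated by $\eta=\delta(z)\in H^1_\Sigma(\OO_{X'}(1))$. So it is isomorphic to $\OO_Z$ for a scheme $Z$ of length at most $c$. The linear form vanishing on $X'_{A_0}$ lifts to a linear form over $A$, so $\eta$ maps to zero in $H^1(\OO_{X'}(1))$. Since $\omega_{X'}=\OO_{X'}(q-3)$, the functional $g\mapsto\operatorname{Res}(g\eta)$ on $H^0(\OO_Z(q-4))$ vanishes on all forms of degree $q-4$. If $q-4\ge c-1$, these forms span $H^0(\OO_Z(q-4))$. Then $\eta=0$ by local duality.
\end{proof}

For plane curves in $\PP^3$, the next result goes back to \cite{CCN,CN}.

\begin{proposition}\label{one}
Let $r\geq 1$. The scheme $\NN_1$ is the blow-up of $\Hilb^{P_\mu}(\PP^n)\times\PP^n$ along the universal family, and it has toric singularities. In particular, if $c=1$ then $\HH_0=\NN_1$, and its points are the subschemes with an associated closed point.
\end{proposition}
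\begin{proof}
By definition $\NN_1=\operatorname{Proj}\Sym\II$, where $\II$ is the universal ideal. It suffices to work over the product of the chart in \S\ref{flags} with $\Aff^n$. There $f_1,\dots,f_{e-1},y_0,\dots,y_m$ are part of a coordinate system, and \eqref{univ} is a monomial ideal in them. Its symmetric algebra has generators $T_0,\dots,T_m$ and relations
\begin{equation}\label{rees}
y_iT_j=(h_j/h_i)\,y_jT_i\qquad(i<j).
\end{equation}
Ignore the other coordinates. The algebra is spanned by the monomials divisible by no $y_iT_j$ with $i<j$. Such a monomial is determined by its image under $T_j\mapsto h_jy_j\tau$: if the image has degree $d$ in $\tau$, the indices of the $T$'s are the $d$ smallest indices of its $y$'s, counted with multiplicity. So the symmetric algebra equals the Rees algebra.

Its semigroup of monomials is the union, over $k$, of the monoids generated by $f_1,\dots,f_{e-1}$, $T_0,\dots,T_k$ and $y_k,\dots,y_m$. Each of these sets is a basis of the lattice of exponents. Hence the semigroup is saturated.
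\end{proof}

\begin{proposition}\label{three}
Let $n\ge3$, $\mu=((n-1)^q)$ with $q\ge1$, and $c\in\{2,3\}$. Near each Borel-fixed point, $\NN_c$ is either smooth or the product of an affine space and the cone over $\PP^2\times\PP^{n-1}$. In particular $\NN_c=\HH_0$, and it has toric singularities.
\end{proposition}
\begin{proof}
Write $X'=V(z,f)$. A point of $\NN_c$ over $X'$ is a module $M$ with generators $v_0=\varphi(z)$ and $v_1=\varphi(f)$ such that
\begin{equation}\label{kos}
zv_1=fv_0 .
\end{equation}
At a Borel-fixed point we have $(z,f)=(x_0,x_1^q)$, and $M$ has a basis of monomials.

Suppose first that $M\simeq\OO_Z$ is cyclic. Then $v_0$ or $v_1$ is zero, and nearby points are given by $X'$, by $Z$ in the smooth scheme $\Hilb^c(\Aff^n)$, and by an element $T\in\OO_Z$. If $v_0=0$, the condition is $z=fT$ in $\OO_Z$. These $c$ equations have independent differentials, as one sees by moving $Z$ out of $V(x_0)$. If $v_1=0$, then $q\ge2$ and the condition is $f=zT$. Here $\OO_Z$ is spanned by some of $1,x_{n-1},x_{n-2},x_{n-1}^2$, so varying $f$ shows independence. In both cases the point is smooth.

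If $M$ is not cyclic and $c=2$, use the chart where $v_0,v_1$ is a basis. The variables act by $n$ commuting $2\times2$ matrices. Commutativity says that their traceless parts form a $3\times n$ matrix with vanishing $2\times2$ minors. Equation \eqref{kos} eliminates the constant terms of $z$ and $f$.

If $M$ is not cyclic and $c=3$, strong stability shows that $v,x_{n-1}v,v'$ is a basis, where $\{v,v'\}=\{v_0,v_1\}$. Use the chart defined by this condition. Subtract a multiple of $v$ from $v'$ and a scalar from $x_{n-1}$, which accounts for two free parameters, so that $x_{n-1}$ becomes an operator $\tau$ with
\[
\tau v'=\beta_1v,\qquad \tau(\tau+\alpha)v=\beta_2v+\beta_3v'.
\]
An operator commuting with $\tau$ is determined by its values on $v$ and $v'$. After subtracting a unique linear combination of $1$ and $\tau$, these values are
\[
v\mapsto\beta'_2v+\beta'_3v',\qquad v'\mapsto\beta_1'(\tau+\alpha)v+\epsilon v .
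\]
They respect the two relations above exactly when $\epsilon=0$ and $\beta_i\beta'_j=\beta_j\beta'_i$ for all $i,j$. In the same way, two such operators commute exactly when the minors of their triples vanish. So we again obtain a $3\times n$ matrix with vanishing minors, together with free parameters. Equation \eqref{kos} eliminates the constant terms of $z$ and $f$, and the coefficient of $x_{n-1}$ in whichever of them multiplies $v$.

Thus $\NN_c$ is normal, and it is integral because it is connected.
\end{proof}

\section{Deformation theory}

\subsection{Linear projection}
On the open subset of a Hilbert scheme where $H^0(\II_X(t))=0$, the cohomology of the universal ideal $\II(t)$ is locally computed by a complex $K^1\to K^2\to\cdots$ of free modules. Let $\QQ_t$ be the cokernel of the dual of the first map. It is characterized by $H^1(\II(t)\otimes N)=\Hom(\QQ_t,N)$ for all modules $N$ over an affine open subset.

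Fix a linear projection from $\PP^n$ onto a subspace $\Lambda$ of dimension $d\ge2$. Let $U\subseteq\Hilb^P(\PP^n)$ be the open set of subschemes that it maps isomorphically onto a subscheme spanning $\Lambda$.

\begin{lemma}\label{proj}
Locally over its image in $\Hilb^P(\Lambda)$, the scheme $U$ is the product of an affine space and $\Spec\Sym(\QQ_1^{\oplus(n-d)})$. The zero section consists of the subschemes lying in a $d$-plane. For $t\le0$, the sheaf $\QQ_t$ on $U$ is pulled back from $\Hilb^P(\Lambda)$.
\end{lemma}
\begin{proof}
A family in $U$ is a family $X$ in $\Lambda$ together with $n-d$ sections of $\OO_X(1)$. The exact sequence
\[
0\to H^0(\OO_\Lambda(1))\otimes N\to H^0(\OO_X(1)\otimes N)\to\Hom(\QQ_1,N)\to0
\]
splits naturally in $N$, by lifting the identity of $\QQ_1$. This proves the first two statements. For $t\le0$, the group $H^1(\II_X(t)\otimes N)$ is $H^0(\OO_X(t)\otimes N)$, taken modulo $N$ if $t=0$. It is therefore unchanged by the projection.
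\end{proof}

In the rest of this section $c=1$, $r\ge2$ and $n=\mu_1+1$.

\subsection{The ideal $I(\mu)$}
Let $A$ and $B$ be the local rings of $\HH$ and $\HH_0$ at $[I(\mu)]$. The resolution of $I(\mu)$ ends with
\[
d_{n-1}:F_{n-1}=S(-n-1)\longrightarrow F_{n-2}=S(-n)^n\oplus S(-n-r+2),
\]
where the last summand occurs only if $\mu_r=2$. The entries of $d_{n-1}$ are $x_0,\dots,x_{n-1}$ and $0$, up to sign, since they come from the Koszul resolution of $x_0(x_0,\dots,x_{n-1})$.

By duality $H^1(\II(t))=0$ for $t\ge1$, so the resolution lifts to $A$. The last entry of the lifted $d_{n-1}$ has degree $3-r$. After a change of basis we therefore have
\begin{equation}\label{last}
d_{n-1}=(l_0,\dots,l_{n-1},\,ux_n^{3-r})^{\mathsf T}
\end{equation}
with $u\in\mm_A$, where the linear forms $l_i$ define a section $p$ of $\Aff^n_A$. We put $u=0$ if $r\ge4$ or $\mu_r\ge3$.

\begin{proposition}\label{u}
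We have $B=A/(u)$. For $t\le0$ the stalk of $\QQ_t$ at $[I(\mu)]$ is isomorphic to $B$, except that the stalk of $\QQ_0$ is $A$ when $r=2$.
\end{proposition}
\begin{proof}
By \eqref{last}, the sheaf $E$ of Lemma \ref{ext} is $\OO_p/(u)$, compatibly with base change. This gives the first claim. By Serre duality, the stalk of $\QQ_t$ is the part of degree $-t$ of the quotient of $A[x_0,\dots,x_n]$ by the entries of \eqref{last}. This gives the second.
\end{proof}

Now suppose $r\le3$ and $\mu_r=2$, so that $m=n-2$ in \eqref{univ}. Over $B$ we have a residual flag $X'$ and a quotient $\varphi:\II_{X'}\to\OO_p$. Put $z=y_0$, $g=y_{n-2}$, $h=h_{n-2}$, and $T_j=\varphi(h_jy_j)$, normalized by $T_0=1$. Let $D$ be the quotient of $B$ by the elements
\begin{equation}\label{D}
y_0(p),\dots,y_{n-2}(p),\qquad T_{n-2},\qquad T_j\cdot\frac{h}{h_j}(p)\cdot\frac{\partial g}{\partial x_i}(p)\quad(j\le n-3,\ \ i=n-2,n-1).
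\end{equation}

\begin{proposition}\label{I}
Let $r\le3$ and $\mu_r=2$. Then $A$ is reduced, and the components other than $\HH_0$ through $[I(\mu)]$ are smooth there. There are two of them if $\mu=(a,b,2)$ with $a>b$, and one otherwise. If $W$ is the local ring of their union, then $W/(u)=D$ and $A=B\times_DW$.
\end{proposition}
\begin{proof}
\emph{Step 1: the structure of $D$.} The relations \eqref{rees} vanish modulo the $y_j(p)$. So the quotient of $B$ by the $y_j(p)$ and $T_{n-2}$ is regular. It has a regular system of parameters containing $T_1,\dots,T_{n-3}$, the $f_i(p)$ with $i<e$, and, if $\deg g\ge2$, the two partial derivatives $\gamma_1,\gamma_2$ of $g$ at $p$. If $g$ is linear, then $\gamma_1$ is a unit. In this ring the ideal of $D$ is as follows.
\[
\begin{array}{ll}
\mu=(2,2)\text{ or }(2,2,2):&(\gamma_1,\gamma_2),\\
\mu=(a,2)\text{ or }(a,a,2),\ a>2:&(f_1(p),T_1,\dots,T_{n-3}),\\
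\mu=(a,2,2),\ a>2:&(\gamma_1,\gamma_2)\cdot(f_1(p),T_1,\dots,T_{n-3}),\\
\mu=(a,b,2),\ a>b>2:&f_2(p)\cdot(f_1(p),T_1,\dots,T_{n-b-1})+(T_{n-b},\dots,T_{n-3}).
\end{array}
\]
Thus $D$ is reduced, with one or two regular components. When there are two, their dimensions differ unless $\mu=(3,2,2)$. On each component, $T_j$ vanishes identically whenever $h_j(p)$ does.

\emph{Step 2: obstructions.} Let $\mathfrak c\subseteq\mm_A$ be generated by the values at $p$ of the entries in the last column of $d_{n-2}$. Evaluating $d_{n-2}d_{n-1}=0$ at $p$ gives $u\mathfrak c=0$. We claim that the elements \eqref{D} vanish in $D'=A/(u,\mathfrak c)$. For the rest of this step we work over $D'$.

The first $n$ entries of each row of $d_{n-2}$ now form a syzygy of the regular sequence $l_0,\dots,l_{n-1}$. So both $d_{n-2}$ and $d_{n-1}$ vanish at $p$. Hence $\Ext^1(\OO_p,\OO_X)\simeq\Tor_{n-1}(\OO_p,\OO_X)$ is free of rank $n+1$, compatibly with base change. Consider the exact sequence
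\[
0\to\Ext^1(\OO_p,\OO_p)\to\Ext^1(\OO_p,\OO_X)\to\Ext^1(\OO_p,\OO_{X'})\xrightarrow{\ \delta\ }\Ext^2(\OO_p,\OO_p),
\]
together with its analogue on the closed fibre. The first term is free of rank $n$. So $\ker\delta$ is free of rank one, and its generator remains nonzero on the closed fibre.

Let $C=V(y_0,\dots,y_{n-2})$, a plane curve. We have $h\OO_{X'}\simeq\OO_C$ near $p$. The quotient $\OO_{X'}/h\OO_{X'}$ is zero or a residual flag with no part equal to $2$, which has depth at least two. Therefore $\Ext^1(\OO_p,\OO_{X'})=\Ext^1(\OO_p,\OO_C)$. This module is killed by the $y_j(p)$ and has a free submodule of rank one, so all the $y_j(p)$ vanish.

The Koszul resolution of $\OO_C$ now shows that the module is free of rank one, compatibly with base change. It is thus generated by $\ker\delta$, so $\delta=0$.

We may take $l_j=y_j$ for $j\le n-3$ and write $g=g_1l_{n-2}+g_2l_{n-1}$, where $g_i(p)=\gamma_i$. Put
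\begin{equation}\label{cocycle}
(q_0,\dots,q_{n-1})=(0,\dots,0,-hg_2,hg_1).
\end{equation}
The nonzero differences $l_iq_j-l_jq_i$ are, up to sign, $hg$ and the $hg_iy_j$ with $j\le n-3$. They lie in $\II_{X'}$, so \eqref{cocycle} is a Koszul cocycle with values in $\OO_{X'}$. Its image under $\delta$ is the list of values of $\varphi$ on these differences. These are the remaining elements of \eqref{D}, which proves the claim.

\emph{Step 3: deformations.} We show that a general point $[X]$ of a component of $\Spec D$ is a limit of points outside $\HH_0$. The degeneration is the one in \cite[III.9.8.4]{H77}.

For each $j\geq1$ with $T_j\ne0$, replace $y_j$ by $y_j-T_jz/h_j(p)$; this is allowed by Step 1. Use $z,y_1,\dots,y_{n-3},x_{n-2},x_{n-1},x_n$ as coordinates. The ideal of $X$ is then generated by $z\II_p$ and by the equations of $X'$ that do not involve $z$.

There is a section $\zeta$ of $\OO_{X'}(1)$ on $X'\setminus\{p\}$ with $l_i\zeta=x_n^{3-r}q_i$ for all $i$. It is not regular at $p$. Otherwise $(-g_2,g_1)$ would be a multiple of $(l_{n-2},l_{n-1})$ on $C$, which gives $g\in\mm_pg$ in the plane of $C$. As $\Ext^1(\OO_p,\OO_{X'})$ has dimension one, $\OO_{X',p}+\kk\zeta$ consists of all functions on the punctured neighbourhood that multiply $\mm_p$ into $\OO_{X',p}$. By \eqref{D} the $q_i$ vanish at $p$, so these functions multiply $\mm_p$ into itself. They therefore form a ring.

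This ring defines a finite modification $\tilde X\to X'$ with Hilbert polynomial $P_\mu+1$ and no associated closed point. For $\epsilon\ne0$, the equation $z=\epsilon\zeta$ embeds $\tilde X$ in $\PP^n$. Its ideal contains the equations of $X'$ not involving $z$, and the forms $zl_i-\epsilon x_n^{3-r}q_i$ for $i\geq1$. Locally over $p$ it also contains an element $z^2-\epsilon\alpha z-\epsilon^2\beta$. So the limit as $\epsilon\to0$ is contained in $X$, and hence equals $X$.

\emph{Step 4: conclusion.} Put $W=A/\mathfrak c$, and let $K\subseteq W$ be its $u$-power torsion. Then $\Spec W/K$ is the closure of $\{u\ne0\}$ in $\Spec A$. Step 2 gives surjections $D\to W/(u)\to W/(K,u)$. Since $D$ is reduced, Step 3 shows that both are isomorphisms. Hence $K=uK$, so $K=0$.

Thus $u$ is a nonzerodivisor on $W$ with reduced quotient, and $W$ is reduced. Moreover $(u)\cap\mathfrak c=u\mathfrak c=0$. So $A=B\times_DW$ is reduced.

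If $\mathfrak p$ is a minimal prime of $W$, any prime minimal over $\mathfrak p+(u)$ is associated to $W/(u)$. It is therefore a minimal prime $\mathfrak q$ of $D$. Each $W_{\mathfrak q}$ is a discrete valuation ring with uniformizer $u$. So every component of $D$ lies on exactly one component of $W$, of dimension one greater, and all components of $W$ arise in this way.

Distinct components of $D$ give distinct components of $W$. Unless $\mu=(3,2,2)$, this follows from their dimensions. If $\mu=(3,2,2)$, the general scheme $\tilde X$ is a reduced union of a plane and two lines in one case, and of a plane and a smooth conic in the other. These two types form disjoint constructible sets outside $\HH_0$. By dimension, each contains a dense subset of the corresponding component of $W$, so the two components differ.

Hironaka's lemma \cite[III.9.12]{H77} now gives $\mathfrak p+(u)=\mathfrak q$. Since $W/\mathfrak q$ is regular, so is $W/\mathfrak p$.
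\end{proof}

\subsection{The ideal $J(\mu)$}
The next lemma makes systematic a substitution used in \cite[Proposition 2.6]{CCN}. Let $J$ be generated by quadratic monomials in a polynomial ring $T$. Let $R$ be the complete local ring representing graded deformations of $J\cdot T[\sigma]$, where $\sigma$ is a new variable. Scaling $\sigma$ grades $R$, a coefficient of $\sigma^i$ having weight $i$.

\begin{lemma}\label{cone}
The graded deformations of $J\cdot T[\sigma_1,\sigma_2]$ over an Artinian local ring $A$ correspond naturally to the graded homomorphisms $R\to A[\sigma_1,\sigma_2]$ that send $\mm_R$ into $\mm_A[\sigma_1,\sigma_2]$.
\end{lemma}
\begin{proof}
Call a monomial of $T$ standard if it is not in $J$. Let $\boldsymbol\sigma$ stand for one or two variables. A graded deformation of $J\cdot T[\boldsymbol\sigma]$ has unique generators $v-\sum_w c_{vw}w$. Here $v$ runs over the generators of $J$, $w$ runs over the standard monomials of degree at most $2$, and $c_{vw}\in\mm_A[\boldsymbol\sigma]$ has degree $2-\deg w$. For any such $c_{vw}$, the standard monomials generate the quotient over $A[\boldsymbol\sigma]$. The quotient is flat over $A$ exactly when they form a basis.

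Now regard the $c_{vw}$ as variables of weight $2-\deg w$. Over each $\kk[c]/(c)^N$, take the ideal generated by the coefficients of all linear relations among the standard monomials. These ideals are homogeneous and commute with base change. They define a complete graded ring whose graded maps to $A[\boldsymbol\sigma]$ classify the deformations. For one variable these are the same as local maps to $A$, so the ring is $R$.
\end{proof}

\begin{proposition}\label{J}
Let $\mu=(a,b,2)$. Up to a smooth factor, the completion of $\HH$ at $[J(\mu)]$ is defined by the coefficients of the equations
\[
I_2(M)=0,\qquad\text{together with}\quad uM=0\ \text{ if }b=3 .
\]
Here $u$ and the entries of $M$ are generic binary linear forms, and $u$ occurs only if $b=3$. The size of $M$ is
\[
2\times(a-b+2)\ \text{ if }a>b\ge3,\qquad 3\times a\ \text{ if }a>b=2,\qquad 1\times4\ \text{ if }a=b=3,
\]
and $M$ is empty otherwise.

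The components through $[J(\mu)]$ have toric singularities there. There is one if $a=b\ne3$, there are three if $a>b=3$, and otherwise there are two. The point is reduced if and only if $b\ne3$. Every component through $[I(\mu)]$ other than $\HH_0$ contains $[J(\mu)]$, and $\HH_0$ does not.
\end{proposition}
\begin{proof}
We begin with the last statement. At points near $[I(\mu)]$ with $u\ne0$, the map \eqref{last} splits. These points are nondegenerate and their coordinate rings have depth at least two. By Proposition \ref{list} their generic initial ideal is $J(\mu)$. The scheme defined by $J(\mu)$ has no associated closed point, so it is not on $\HH_0$.

Apply Lemma \ref{cone} with $T=\kk[x_0,\dots,x_{n-2}]$. The ideals involved are $2$-regular, so their graded deformations are those of the corresponding subschemes. Thus $R$ is the completed local ring of a Hilbert scheme of $\PP^a$. We claim that $R$ is a power series ring over $\kk[[M]]/I_2(M)$, or over $\kk[[M,u]]/(I_2(M),uM)$ if $b=3$. Here all variables are homogeneous, and $u$ and the entries of $M$ have weight one. The equations in the statement then follow from Lemma \ref{cone}.

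If $a=b=2$, the hyperplane section has length three in $\PP^2$, and $R$ is regular. If $a>b=2$, it has partition $(a-1,1,1)$, and it is the non-cyclic point with $c=2$ in Proposition \ref{three}. The claim follows from the chart described there and Lemma \ref{all}.

If $b\ge3$, the hyperplane section has ideal $I((a-1,b-1))$. Let $B,D,W,u$ refer to this point. By \eqref{rees}, the ring $B$ is regular if $a=b$. If $a>b$ it is defined by the minors of
\[
M=\begin{pmatrix}z(p)&y_1(p)&\cdots&y_k(p)\\ f_1(p)&T_1&\cdots&T_k\end{pmatrix},\qquad k=a-b+1 .
\]
For $b\ge4$ we have $R=\hat B$ by Proposition \ref{u}. For $b=3$, the ring $D$ is the quotient of $B$ by the entries of $M$, where we take $M=(z(p),T_1,\gamma_1,\gamma_2)$ if $a=3$. By Proposition \ref{I} we have $\hat W\simeq\hat D[[u]]$, so $R=\hat B\times_{\hat D}\hat W$ has the claimed form.

The entries of $M$ have weight one by their definition. The resolution can be lifted equivariantly, and $u$ is the coefficient of the last variable in \eqref{last}, so it too has weight one. This proves the claim.

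By Lemma \ref{pencil}, the formal branches of $\HH$ at $[J(\mu)]$ are smooth, or products of smooth germs with cones over Segre varieties. For $b=3$ they are the branches of $\{u=0\}$ and the branch $\{M=0\}$. Their dimensions are distinct unless $\mu=(3,2,2)$. In that case there are two branches, and two components pass through the point by Proposition \ref{I} and the first paragraph. So in all cases each component has a single branch, and the count follows.

For $b\ne3$ the point is reduced by Lemma \ref{pencil}. For $b=3$, write $u=u_1\sigma_1+u_2\sigma_2$ and let $w_1\sigma_1+w_2\sigma_2$ be an entry of $M$. The equations that are bilinear in $u$ and $w$ are spanned by
\[
u_1w_1,\qquad u_1w_2+u_2w_1,\qquad u_2w_2 .
\]
Hence $u_1w_2$ is a nonzero nilpotent.
\end{proof}

\begin{remark}\label{ccn}
For $\mu=(3,3,2)$ we have $J(\mu)=(x_0^2,x_0x_1,x_0x_2,x_1^2)$ in $\PP^4$. In \cite[Proposition 2.6]{CCN} its deformation space is given as a reduced union of two affine spaces. The matrices displayed there form a complex as soon as certain products $v_1v_i$ of linear forms vanish. This requires only the vanishing of the coefficients of $v_1v_i$, whereas \cite{CCN} imposes that of every product of a coefficient of $v_1$ with one of $v_i$. The two ideals have the same radical, so the description of the components in \cite{CCN} is unaffected.
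\end{remark}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{B}]
We use induction on $r$, allowing $n=2$, and prove the following statement at the same time.
\begin{itemize}
\item[$(*)$] For $t\le0$ the sheaf $\QQ_t$ is locally isomorphic to $\OO_{\HH_0}$, except that $\QQ_0=0$ if $r=0$ and $\QQ_0$ is invertible if $r=2$.
\end{itemize}
For $r=0$ we have $\HH=\PP^n$, and everything is clear.

Let $r\geq1$, write $\mu=(n_1^{d},\nu)$ with $d=d_1$, and let $\Lambda$ be a linear space of dimension $n_1$. Use primes for the objects attached to $\HH'=\Hilb^{P_\nu+1}(\Lambda)$. By \eqref{fog}, the scheme $\Hilb^{P_\mu+1}(\Lambda)$ is the product of a projective space and $\HH'$. All its members span $\Lambda$, and its sheaf $\QQ_t$ is the pullback of $\QQ'_{t-d}$.

Let $U\subseteq\HH$ be as in Lemma \ref{proj}. Its translates contain all degenerate points. By $(*)$ for $\nu$, we have locally $\QQ'_{1-d}\simeq\OO_Z$, where $Z$ is $\emptyset$, $\HH'_0$ or $\HH'$. So, up to a smooth factor, $U$ is locally the spectrum of
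\[
\OO_{\HH'}\oplus\bigoplus_{j>0}\OO_Z\otimes\Sym^j(\kk^{n-n_1}).
\]
It follows that $U$ is reduced if and only if $\HH'$ is. The components of $U$ correspond bijectively to those of $\HH'$, and each is smooth over its image. The general member of a component is degenerate exactly when its image is not contained in $Z$.

The preimage of $\HH'_0$ is reduced and consists of the members of $U$ with an associated closed point. So it equals $\HH_0\cap U$. Since $t-d<0$, this proves $(*)$ on $U$; for $r=2$, note that $\HH'=\HH'_0$.

Next consider a nondegenerate Borel-fixed point. It is described by Proposition \ref{list} and satisfies $H^1(\II(1))=0$. Lemma \ref{proj}, applied to its span, reduces us to the case $n=\mu_1+1$. By Propositions \ref{one}, \ref{u}, \ref{I} and \ref{J}, every component has toric singularities at this point. Statement $(*)$ holds at $[I(\mu)]$ by Proposition \ref{u}, and at $[J(\mu)]$ because both sheaves vanish there. By \S\ref{borel}, both assertions hold on all of $\HH$.

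It remains to count components and decide reducedness. If $r=1$, every point is degenerate, so $\HH$ is smooth and irreducible. In general, a component with nondegenerate general member contains $[I(\mu)]$ or $[J(\mu)]$, by passing to the generic initial ideal.

Suppose $r\in\{2,3\}$. Then $Z=\HH'$, so every component has nondegenerate general member, and $\HH'$ is reduced. The assertions now follow from Propositions \ref{u}, \ref{I} and \ref{J}.

Suppose $r\ge4$. Then $Z=\HH'_0$. The only nondegenerate Borel-fixed point is $[I(\mu)]$, and near it $\HH=\HH_0$. Hence $\HH$ and $\HH'$ have the same number of components, and one is reduced exactly when the other is. Since $\mu$ and $\nu$ have the same core, the induction is complete.
\end{proof}

The proof of Theorem \ref{A} uses one more family of space curves.

\begin{lemma}\label{acm}
Let $q\ge3$, and let $\YY_q\subseteq\Hilb^{P_{(2^q)}+q-2}(\PP^3)$ be the component containing the arithmetically Cohen--Macaulay curves with $h$-vector $(1,2,1^{q-3})$. It contains the ideals
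\begin{equation}\label{limit}
(z^2,\,zy,\,zf,\,yg)\subseteq\kk[z,y,s,t],
\end{equation}
where $f\in\kk[s,t]$ and $g\in(y,f)\subseteq\kk[y,s,t]$ are nonzero forms of degrees $q-2$ and $q-1$. For $q\ge4$ it is smooth.
\end{lemma}
\begin{proof}
These curves form an irreducible open set \cite{El}. Let $E$ be the projective bundle of triples $(V(z),L,[G])$, where $V(z)$ is a plane, $L$ is a line, and $G\in(I_L/zI_L)_{q-1}$. By the Hilbert--Burch theorem, $(zI_L,G)$ defines a curve of the stated type unless $z$ divides $G$.

If $z$ divides $G$, then $L\subseteq V(z)$. Near such a point, in coordinates depending on the point of $E$, we may write
\[
I_L=(z+\ell,y),\qquad G=(z+\ell)f+yw,
\]
with $\ell\in\kk[s,t]_1$, $0\neq f\in\kk[s,t]_{q-2}$ and $w\in\kk[y,s,t]_{q-2}$. So the locus where $z$ divides $G$ is the smooth subvariety $\ell=w=0$. Let $\tilde E$ be its blow-up, and write $(\ell,w)=\epsilon(\ell',w')$ on $\tilde E$. Consider
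\[
\big(zI_L,\ G,\ y(\ell'f+yw')\big).
\]
For $\epsilon\ne0$ the last generator is redundant. For $\epsilon=0$ we obtain the ideals \eqref{limit}, whose sheaves have colength $q-2$ in that of $(z,yg)$. The Hilbert polynomial is therefore constant, and we obtain a morphism $\tilde E\to\YY_q$.

For $q=4$, smoothness is due to Vainsencher and Avritzer \cite{VA}; see also \cite[Theorem B]{GLS}. Let $q\ge5$. The two quadrics containing one of our curves have a common factor, so its ideal has the form $(zI_L,G)$. Thus $\tilde E\to\YY_q$ is surjective.

Along $\YY_q$, the parts of the ideal in degrees $2$ and $q-1$ have constant dimension and recover the triple. So the blow-down $\tilde E\to E$ factors through $\YY_q$. On each of its positive-dimensional fibres, the map $(\ell',w')\mapsto y(\ell'f+yw')$ is a linear embedding. Hence $\tilde E\to\YY_q$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}, sufficiency]
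Case (i) follows from \cite{S1} and Theorem \ref{B}. In case (iii) with $q=0$, the Hilbert scheme of two or three points is smooth. For $q\ge1$, Lemma \ref{all} and Proposition \ref{three} apply, unless $n=3$ and $q=c+2$.

In that case, let $[X]\notin\NN_c=\HH_0$. The purely one-dimensional part of $X$ is a nonplanar curve of degree $q$ and genus at least $\binom{q-2}2$. By \cite[\S3]{H94}, a nonplanar curve has genus at most $\binom{q-2}{2}$, and equality forces it to be arithmetically Cohen--Macaulay. So $X$ is such a curve, and for $q=4,5$ its $h$-vector must be $(1,2,1^{q-3})$. Therefore $\HH=\HH_0\cup\YY_q$, and Proposition \ref{three} and Lemma \ref{acm} apply.

In case (ii), write $\mu=(a)$. By \cite{R1} there is one Borel-fixed point besides the smooth lexicographic point. It is $2$-regular and spans a $\PP^{a+1}$. Lemma \ref{proj} reduces us to $n=a+1$, which is part of case (iii). Thus $\HH$ is normal and connected, with toric singularities.
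\end{proof}

\begin{proof}[Proof of Theorem \ref{A}, necessity]
In each remaining case we find a component that is not normal or that fails the test of Lemma \ref{rank}. Adding a disjoint point multiplies the formal neighbourhood in the Hilbert scheme by a smooth factor. So such a component for $(\mu,1^c)$ gives one for $(\mu,1^{c+1})$, and it suffices to treat the five cases below. We use the notation of \S\ref{flags}.

\emph{Case 1: $c=4$.} Take the disjoint union of a residual flag and the first infinitesimal neighbourhood of a point in a $\PP^3$. By \cite{K} and Lemma \ref{proj}, the singularity of $\HH$ there is the Pl\"ucker cone over $\mathrm{Gr}(2,6)$, up to a smooth factor. Every nonzero Pl\"ucker quadric has rank at least $6$, because they form an irreducible representation whose highest weight vector has rank $6$.

\emph{Case 2: $c=2$ and $e\ge2$.} Consider the open subset of $\NN_2$ where $M=\OO_Z$ is generated by $\varphi(y_0)=1$ and where $x_{n-1}$ embeds $Z$ in $\Aff^1$. If $e\ge3$, require also that $y_{k_2}$ be a unit on $Z$. Near $Z$ the ideal \eqref{univ} is
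\[
(y_0,\dots,y_{k_1-1})+f_1\cdot(y_{k_1},\dots,y_{k_2-1},f_2).
\]
Let $T_j\in\OO_Z$ be the images of these generators. The equations of $\NN_2$ say that $y_j=y_0T_j$ for $0<j<k_1$, and that the minors of
\[
\begin{pmatrix}y_0&y_{k_1}&\cdots&y_{k_2-1}&f_2\\ f_1&T_{k_1}&\cdots&T_{k_2-1}&T_{k_2}\end{pmatrix}
\]
vanish, all in $\OO_Z$.

Write $\OO_Z=\kk[\epsilon]/(\epsilon^2-\Delta)$, and write the matrix as $M_0+\epsilon M_1$. By \S\ref{flags}, the restrictions to $Z$ of the $y_j$ and $f_i$ may be taken as independent coordinates. So, up to a smooth factor, $\NN_2$ is given in the variables $\Delta,M_0,M_1$ by
\[
Q(M_0)+\Delta Q(M_1)=0,\qquad Q(M_0,M_1)=0 .
\]
Here $Q$ runs over the $2\times2$ minors and $Q(\cdot,\cdot)$ is the associated bilinear form.

The component $\HH_0$ is the closure of the locus $\Delta\ne0$. Over each $\Delta\neq0$ the fibre is a product of two Segre cones. The displayed quadrics remain linearly independent at $\Delta=0$. Hence the ideal of $\HH_0$ has no element of degree less than two in $M_0,M_1$, and in degree two it is generated over $\kk[\Delta]$ by these quadrics.

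At the origin, the space $K$ of Lemma \ref{rank} is thus spanned by the $Q(M_0)$ and the $Q(M_0,M_1)$. A nonzero linear combination of minors has rank at least $4$. So the lemma applies with $\eta=M_1$.

\emph{Case 3: $c=2$ and $\mu=(a^q)$, with $q\ge2$ and $a\le n-2$.} Here $m\ge2$ and $\II_{X'}=(y_0,\dots,y_m)$. Use the chart of $\NN_2$ where $v_0=\varphi(y_0)$ and $v_1=\varphi(y_1)$ form a basis of $M$. It meets $\HH_0$. For $j\ge2$, write $\varphi(y_j)=\alpha_jv_0+\beta_jv_1$ and put $\tilde y_j=y_j-\alpha_jy_0-\beta_jy_1$. The equations say that the variables act by commuting matrices, that $y_0v_1=y_1v_0$, and that each $\tilde y_j$ acts by zero.

The linear forms $\tilde y_j$ eliminate the matrices of $x_2,\dots,x_{m-1}$. Let $C$ be the $3\times(a+2)$ matrix whose columns $C_i$ are the traceless parts of the others. The product of two commuting traceless $2\times 2$ matrices is scalar, so $\tilde y_m$ acts as $\eta_*+\sum\eta_iC_i$. By a triangular change of coordinates, $\eta_*$ and the $\eta_i$ replace $\alpha_m$, $\beta_m$ and the constant and linear coefficients of $y_m$. The equation $y_0v_1=y_1v_0$ eliminates the constant terms of $y_0$ and $y_1$.

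The chart is therefore the product of an affine space and
\[
\{(C,\eta): I_2(C)=0,\ C\eta=0\}.
\]
This set is irreducible, so it gives $\HH_0$. Its radical ideal is bihomogeneous, and contains no linear form and no quadric in $\eta$ alone. The bilinear forms in it are the linear combinations of the entries of $C\eta$. The nonzero ones have rank $a+2\ge4$, so Lemma \ref{rank} applies.

\emph{Case 4: $c=3$ and $\mu=(a)$, with $a\le n-2$.} Use the chart of $\NN_3$ where the $v_i=\varphi(y_i)$, $0\le i\le2$, form a basis of $M$. Eliminate the actions of $y_3,\dots,y_m$ as in Case 3. Apart from free parameters, what remains is a commutative product $v_i*v_j=y_iv_j$ on $V=\kk^3$, and $a-1\ge1$ matrices giving the actions of $x_{m+1},\dots,x_{n-1}$.

The component $\HH_0$ is the closure of the locus where $(V,*)\simeq\kk\times\kk\times\kk$ and these matrices are arbitrary multiplication operators. It is a cone in the product and in each matrix separately. It lies in no hyperplane, because the split product has nonzero components in both irreducible summands of $\Sym^2V^*\otimes V$.

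Let $\eta$ be one of the matrices, and let $\xi$ denote the other coordinates. No quadric in $\eta$ alone vanishes on $\HH_0$, while commutators give nonzero bilinear equations. No such equation has rank $1$, by irreducibility.

Suppose one has rank $2$, say $\ell_1(\xi)w_1(\eta)+\ell_2(\xi)w_2(\eta)$. Then $w_1$ and $w_2$ are linearly dependent on a general Cartan subalgebra of $\mathfrak{gl}_3$. So $w_1(\eta)w_2(\eta^2)=w_2(\eta)w_1(\eta^2)$ for all $\eta$, and $w_1(\eta)$ divides $w_1(\eta^2)$. Hence the set of $[w]\in\PP(\mathfrak{gl}_3^*)$ for which the quadric $w(\eta^2)$ has rank at most $2$ is nonempty. It is closed and stable under conjugation, so it contains a Borel-fixed point, namely the trace or the entry $\eta_{31}$. These give ranks $9$ and $4$, a contradiction. So Lemma \ref{rank} applies.

\emph{Case 5: $n=3$, $\mu=(2^q)$, and $(q,c)=(2,2)$, $(3,2)$ or $(4,3)$.} Let $Z$ be a set of $c$ points on the line $V(z,y)$. If $q=2$, put $g=y$. Otherwise let $g\in\kk[y,s,t]$ be a form of degree $q-1=c$ that cuts out $Z$ on this line. Put
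\[
X=V(zI_Z,\,yg),\qquad X_p=V(zI_{Z\setminus\{p\}},\,yg)\quad(p\in Z).
\]
The $X_p$ are all the subschemes of colength one in $X$. They lie on a common component $\YY$ whose general member has no associated closed point. For $q=2$ this is the second component in Proposition \ref{I}, and otherwise it is $\YY_q$ from Lemma \ref{acm}.

Let $\YY^+\subseteq\HH$ be the component whose general member is the disjoint union of a member of $\YY$ and a point. Let $\Gamma\subseteq\YY\times\YY^+$ be the closure of the set of pairs $(Y,Y\sqcup\{x\})$. The projection $\Gamma\to\YY^+$ is proper and birational.

If $x$ approaches $p$ along the $z$-direction, then $X_p\sqcup\{x\}$ tends to $X$. So the fibre of $\Gamma$ over $[X]$ consists of $c\ge2$ points. By Zariski's main theorem, $\YY^+$ is not normal.
\end{proof}

\section{Hilbert schemes with three Borel-fixed points}

\begin{proof}[Proof of Theorem \ref{C}]
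We may assume $n\ge3$ and $s=0$. The two exceptional Hilbert schemes have three Borel-fixed points \cite[\S5]{R1}. The first is non-reduced by Theorem \ref{B}. The second has the non-normal component $\YY^+$ of Case 5 above, which parameterizes two skew lines and a point and has dimension $11$.

To see that $\YY^+$ is not Cohen--Macaulay, pass to its henselization at $[X]$. There $\Gamma$ splits into two pieces, both finite over the base. A point in the image of both is the union of two distinct members of $\YY$. They meet in a conic, which by \eqref{D} is singular at two distinct embedded points. So the conic is a double line, and such points form a family of dimension at most $5+2=7$. Thus the henselization is not connected in codimension one, and it is not Cohen--Macaulay \cite{H62}.

The scheme $\Hilb^4(\PP^n)$ is smooth at its two planar Borel-fixed points. At the third it has the singularity of Case 1, so it is normal and Cohen--Macaulay. By Theorems \ref{A} and \ref{B}, it remains to find four Borel-fixed points in each of the situations below. We set $x_n=1$, and usually delete monomials from $L(\mu)$.

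\emph{Suppose $c=1$, the core is $(a,3,2)$, and $\mu\ne(3,3,2)$.} Then $L(\mu)$ has generators in at least three degrees. Deleting the last generator in one degree gives at least three points of $\HH_0$. The ideal $J(\kappa)$ gives a fourth point, outside $\HH_0$, through linear embeddings and \eqref{fog}.

\emph{Suppose $r\ge2$ and $c\ge2$.} Let $v$ be the last linear generator of $L(\mu)$, and let $w$ be its last generator. For $0\le j\le c$, delete $vx_{n-1}^i$ for $i<j$ and $wx_{n-1}^i$ for $i<c-j$. This gives $c+1$ points, so we may assume $c=2$.

If $L(\mu)$ has a third generator, deleting its last two generators, or its last two linear generators, gives a fourth point. Otherwise $\mu=((n-1)^q)$, and only the cases $n=3$, $q\in\{3,4\}$ remain. Fourth points are given there by $(x_0^2,x_0x_1,x_1^3,x_1^2x_2)$ and $(x_0^2,x_0x_1,x_1^3)$ respectively.

\emph{Suppose $r=1$.} Then $L(\mu)=(x_0,\dots,x_m)$, and the remaining cases are $c\ge4$, and $c=3$ with $m\ge2$. Take a strongly stable ideal of colength $j$ in $\kk[x_{n-2},x_{n-1}]$, where $\max(1,c-m)\le j\le c$. Delete $x_m$ times its standard monomials, and also the $c-j$ variables preceding $x_m$. There are at least two such ideals for each $j\ge3$, so we obtain at least four points.

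\emph{Suppose $r=0$ and $c\ge5$.} Then there are at least three planar Borel-fixed points, and another that spans a $\PP^3$.
\end{proof}

\end{document}
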